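# Enumerating Regular Languages with Optimal Delay

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider the problem of listing the words of a regular language, each exactly once, when every word must be obtained from the previous one by pushing and popping letters at its two ends. Amarilli and Monet showed how to split the language of a deterministic automaton into the fewest parts that can be listed with a bounded number of edits per word. Their algorithm uses quadratically many edits per word, and its delay is exponential in the automaton. They asked whether the delay can be polynomial, and what happens for nondeterministic automata.

We settle both questions. Given a nondeterministic automaton with $k$ states, we compute an optimal partition in polynomial time, and we enumerate each part with at most $11k$ edits and delay $O(k)$ between consecutive words. Both bounds are optimal up to a constant factor, even for deterministic automata, and neither depends on the alphabet or on the number of transitions. The memory used is linear in the length of the current word. When the language is infinite and one part suffices, the preprocessing can be made linear as well.

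## 1 Introduction

An enumeration algorithm is usually judged by its *delay*, the longest time between two outputs. For an infinite language the delay cannot be bounded if every word is written in full. It can be bounded if, as in a Gray code, the algorithm only describes how to edit each word into the next. This requires the language to be *orderable*: its words must fit in a sequence whose consecutive terms are at bounded edit distance. For example, $a^*b^*$ is orderable, whereas $a^*+b^*$ must first be split in two.

Amarilli and Monet [3] introduced this setting. Given a deterministic finite automaton (DFA) $A$, they compute in PTIME a partition of $\mathrm L(A)$ into the fewest orderable languages. They enumerate each part with at most $48|A|^2$ push and pop operations per word and with delay exponential in $|A|$. Their algorithm keeps a record of every word produced. They leave open whether polynomial delay is possible, and which delay can be achieved for a nondeterministic automaton (NFA).

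**Contributions.** We show that the right bound, for both distance and delay, is linear in the number of states, with or without determinism.

**Result 1.** *Given an NFA $A$ with $k$ states, one can compute in PTIME NFAs $A_1,\dots,A_t$, with $t\le k$, whose languages partition $\mathrm L(A)$. No partition into fewer orderable languages exists, even for the Levenshtein distance. After polynomial preprocessing, each $\mathrm L(A_i)$ can be enumerated with push-pop distance bound $11k$ and delay $O(k)$.*

*When a word $w$ is output, the memory in use is $\mathrm{poly}(|A|)\cdot(|w|+1)$, and all later words have length at least $|w|-\mathrm{poly}(|A|)$. If $A$ is deterministic, then so are the $A_i$.*

Some $k$-state DFAs with an orderable language require distance at least $2k-1$, hence delay $\Omega(k)$ (Proposition 3.3).

In [3], the time before the first output counts as delay. Under that convention Result 1 already gives polynomial delay. We reduce this to linear.

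**Result 2.** *Given an NFA $A$ with $k$ states whose language is infinite and orderable, one can enumerate $\mathrm L(A)$ with preprocessing $O(|A|)$, distance bound $33k$ and delay $O(k)$. Over a fixed alphabet, every orderable $\mathrm L(A)$, finite or not, can be enumerated with delay $O(|A|)$, preprocessing included.*

The proof works at two scales. We group the words into large *blocks* that share a prefix. We connect the prefixes of a given length by a spanning tree with short edges, which can be explored in polynomial time per edge without being stored. Inside a block we edit only the right end of the word, and we remove the duplicates caused by nondeterminism in amortized time $O(k)$ per word. Each block has enough words to pay for the move to the next one.

**Related work.** From [3] we take the notion of interchangeability, the argument for the optimality of $t$, and the idea of pumping at one end of a word while depumping at the other. We do not use their word DAGs.

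Amarilli, David, Francis, Marsault, Monet and Strozecki enumerate $\{0,1\}^\ell$ by push-pop edits with constant delay and constant auxiliary space [4]. They also study push-pop orderings of the walks of a graph, mainly by increasing length [5]. Adamson, Gawrychowski and Manea [2] enumerate walks, and the words of a given length accepted by a DFA whose states are all final, with constant delay in a compressed representation. These works concern special languages. For arbitrary NFAs, the words of length $\ell$ can be listed lexicographically with delay $O(\ell\cdot|A|)$ [1, 7], which grows with $\ell$.

We use four standard tools: the even-odd traversal of a tree [10, 11], reverse search [6], output queues [13], and deques that maintain an aggregate of their contents [8]. Deques of this kind are used for regular languages in [9].

**Paper structure.** Section 2 fixes the model. Section 3 gives the partition and the lower bounds. Section 4 defines the ordering, and Section 5 computes it, which proves Result 1. Section 6 proves Result 2, and Section 7 concludes. The appendix proves two routine lemmas.

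## 2 Preliminaries

An NFA $A=(Q,\Sigma,I,F,\Delta)$ has no $\epsilon$-transitions. We write $k=|Q|$, $|A|=k+|\Sigma|+|\Delta|$ and $L=\mathrm L(A)$. The alphabet is part of the input. We assume that $L\ne\emptyset$ and that $A$ is trimmed.

For each state $q$, fix a shortest word $x_q$ leading from $I$ to $q$ and a shortest word $f_q$ leading from $q$ to $F$. Both have length less than $k$. We write $S(u)$ for the set of states reached from $I$ by reading $u$, and $L^{<k}$ for the words of $L$ of length less than $k$. For a finite or infinite word $\xi$, we write $[\xi]_n$ for its prefix of length $n$.

**Edit distances and orderability.** A *script* is a sequence of operations, each of which pushes or pops one letter at the left or right end of a word. The *push-pop distance* between two words is the length of a shortest script turning one into the other. It is at least their Levenshtein distance. A *$d$-ordering* of a language lists each of its words exactly once, with consecutive words at distance at most $d$. A language is *orderable* if it has a $d$-ordering for some $d$.

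**Enumeration algorithms.** An algorithm *enumerates* a language if it emits scripts which, applied in turn to the empty word, produce each word exactly once. Its *preprocessing* is the time until the first script is complete. Its *delay* and *distance bound* are the maximal time and length of any later script.

As in [3], we use a pointer machine [12]. A record has a constant number of fields, each holding a pointer or a value from a fixed finite set. States, letters and transitions are given as linked records. Counters are kept in unary, and discarded records are reused. Throughout, $O(\cdot)$ hides absolute constants only, and "polynomial" means polynomial in $|A|$, independently of word lengths.

## 3 Interchangeability partition and lower bounds

**Interchangeability.** We apply the definitions of [3] to NFAs. A state is *loopable* if it lies on a nonempty cycle. Two loopable states are *connected* if one reaches the other. They are *compatible* if some nonempty word labels a loop at each of them. Such a word can be found in PTIME, with length at most $k^2$, as a shortest cycle in the product automaton. The *classes* $C_1,\dots,C_t$ are those of the equivalence relation generated by connectivity and compatibility. If $L$ is finite, there is no class, and we set $t=1$.

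A path of length at least $k$ visits a loopable state, and all its loopable states are connected. So the path has a well-defined class, shared by every path that contains it.

**Lemma 3.1.** *Two paths with the same label of length at least $k^2$ have the same class.*

*Proof.* Follow the two paths in parallel. Some pair of states repeats, and these two states are compatible. ∎

We can therefore speak of the *class of a word* of length at least $k^2$ that labels a path. Its factors of length at least $k^2$ have the same class.

**The partition.** Let $H\ge k^2$ be a multiple of $k$. Section 5 will give it a polynomial value. Let $L_i$ consist of the words of $L$ of length at least $H+k$ and class $C_i$, and add to $L_1$ all shorter words of $L$. These languages partition $L$.

An automaton $A_i$ for $L_i$ simulates $A$, counts letters up to $H+k$, and records whether $C_i$ has been visited. It can be built in PTIME, and it is deterministic if $A$ is.

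**Lower bounds.** The first bound extends the one in [3] to NFAs.

**Proposition 3.2.** *The language $L$ has no partition into fewer than $t$ languages that are orderable for the Levenshtein distance.*

*Proof.* We may assume that $L$ is infinite. If $w$ and $w'$ are at distance at most $d$, they share a factor of length at least $(|w|-d)/(d+1)$. So two sufficiently long words of $L$ at distance at most $d$ have the same class. Hence, in a $d$-ordering of a subset of $L$, all but finitely many words have the same class. Each of the $t$ classes has infinitely many words of $L$, so $t$ parts are needed. ∎

**Proposition 3.3.** *For $k\ge2$, the languages $(a^k)^*$ and $(a+b)^*c^{k-1}$ have $k$-state DFAs with one class. Distinct words of the first are at Levenshtein distance at least $k$. The second has no $(2k-2)$-ordering for the push-pop distance.*

*Proof.* Only the last claim needs an argument. Any ordering has consecutive words $w=uac^{k-1}$ and $w'=u'bc^{k-1}$ of length at least $3k$. A script of length at most $2k-2$ between them preserves a common factor $v$ with $|w|+|w'|-2|v|\le 2k-2$. In particular $|v|\ge k$.

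If $v$ contained $c$, it would contain $ac$, which does not occur in $w'$. So $v$ is a factor of both $ua$ and $u'b$. The inequality reads $|ua|+|u'b|\le2|v|$, which forces $ua=u'b$, a contradiction. ∎

## 4 Orderability upper bound

**Theorem 4.1.** *Each $L_i$ has an $11k$-ordering for the push-pop distance.*

If $L$ is finite, then $L=L^{<k}$ and any order works. Otherwise, fix a class $C=C_i$. In this section $n$ ranges over the positive multiples of $H$.

**Blocks.** Call a word $u$ *live* if some state of $S(u)$ reaches a loopable state. Let $P_n$ be the set of live words of length $n$ and class $C$. The *block* of a live word $u$ is
$$B(u)=\{uv\in L : k\le |v|<H+k\}.$$

Let $w\in L$ have length at least $H+k$. There is a unique $n$ with $k\le|w|-n<H+k$. The prefix $[w]_n$ has the class of $w$. It is live, because an accepting run on $w$ takes at least $k$ further transitions. So the blocks $B(u)$, for all $n$ and all $u\in P_n$, partition the words of $L_i$ of length at least $H+k$. The additional words of $L_1$ form $L^{<k}\sqcup B(\epsilon)$.

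**Moves.** A *move* is a tuple $(\alpha,\gamma,\alpha',\gamma')$ of words with $|\alpha\gamma|=|\alpha'\gamma'|\le k$. It maps each word $\alpha v\gamma$ to $\alpha'v\gamma'$, using at most $2k$ operations. Its inverse is also a move. If $|\alpha|,|\alpha'|\le k$, then
$$[\alpha\xi]_n\longmapsto[\alpha'\xi]_n \tag{1}$$
is achieved by a move: replace $\alpha$ by $\alpha'$, and push or pop letters of $\xi$ on the right to restore the length.

In each strongly connected component contained in $C$, choose a *representative* $p$ with $|x_p|$ minimal. Let $z_p$ label a shortest nonempty cycle at $p$. On a shortest path from $I$ to $p$, the states before $p$ lie outside its component, so they are not reachable from $p$. Consequently,
$$|x_pz_p|\le k,\qquad\text{and}\qquad |x_p\pi|<k\ \text{ whenever $\pi$ labels a simple path from $p$.}\tag{2}$$

Fix one representative $p_0$. Put $g=x_{p_0}z_{p_0}^\omega$, and write $g_m=[g]_m$ for all $m\ge0$.

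**Proposition 4.2.** *One can compute in PTIME a set $M$ of moves, independent of $n$ and $H$, with the following property. Each $P_n$ has a spanning tree rooted at $g_n$ in which every other node is mapped to its parent by a designated move of $M$.*

We build this tree from polynomially many *stages*. A stage is a subset $X\subseteq P_n$ with a *sink* $s\in X$. It assigns to each $u\in X\setminus\{s\}$ a move that takes $u$ to a word of $X$, in such a way that iterating these moves always leads to $s$. Different stages may overlap.

**Forward stages.** Let $q\in C$, and let the nonempty word $z$ label a loop at $q$. The stage $\mathrm{Fwd}(q,z)$ consists of the words $u$ of length $n$ such that some state of $S(u)$ reaches $q$. Its sink is $[x_qz^\omega]_n$.

Fix a tree of shortest paths towards $q$, and let $\pi_r$ be the label of its path from $r$ to $q$. A *certificate* of $u$ is a possibly empty path $\rho$, from some state $p$ to some state $r$ that reaches $q$, whose label $v$ satisfies
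$$|x_pv|\le n\qquad\text{and}\qquad u=[x_p\,v\,\pi_r\,z^\omega]_n .$$
Its *rank* is the pair $(|v|,|\pi_r|)$, and ranks are compared lexicographically. A word with a certificate belongs to the stage. Conversely, each word of the stage has a certificate, namely a suitable run from an initial state. A word has a certificate of rank $(0,0)$ exactly when it is the sink.

For any other word $u$ of the stage, take a certificate of least rank. Ties are broken by a fixed rule, given in Lemma 5.2. Let $(p,a,p')$ be the first transition of the path formed by $\rho$ followed by the tree path from $r$. Write $v\pi_rz^\omega=a\xi$, and assign to $u$ the move
$$u=[x_pa\,\xi]_n\longmapsto[x_{p'}\,\xi]_n .$$
This has the form (1), because $|x_{p'}|\le|x_pa|\le k$. Since $|x_pv|\le n$, the letters pushed on the right form a factor of $\pi_rz^\omega$.

The new word has a certificate of smaller rank. If $\rho$ is nonempty, delete its first transition. If $\rho$ is empty, take the empty path at $p'$, for which $|\pi_{p'}|=|\pi_r|-1$. So the moves stay in the stage and lead to the sink.

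We use the following forward stages:

- $\mathrm{Fwd}(p,z_p)$ for each representative $p$. These stages cover $P_n$.
- $\mathrm{Fwd}(q,z)$ and $\mathrm{Fwd}(q',z)$ for each pair of compatible states $q,q'\in C$, where $z$ is one chosen common loop label of length at most $k^2$.

**Backward stages.** Let $p\neq p'$ be representatives such that $p$ reaches $p'$, and let $\pi$ label a shortest path from $p$ to $p'$. The stage $\mathrm{Bwd}(p,p')$ consists of the words $[x_pz_p^j\pi z_{p'}^\omega]_n$ for $j\ge0$. Its sink is $[x_pz_p^\omega]_n$.

The move replaces the prefix $x_p$ by $x_pz_p$ and pops $|z_p|$ letters on the right, which (2) allows. It does not depend on the choice of $j$. It maps the word with exponent $j$ to the word with exponent $j+1$, so it leads to the sink.

*Proof of Proposition 4.2.* We define a directed graph on the stages, with four kinds of arcs.

- (a) $\mathrm{Fwd}(q,z)\to\mathrm{Fwd}(q',z')$ whenever $q$ reaches $q'$.
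- (b) $\mathrm{Bwd}(p,p')\to\mathrm{Fwd}(p,z_p)$.
- (c) $\mathrm{Fwd}(p',z_{p'})\to\mathrm{Bwd}(p,p')$.
- (d) $\mathrm{Fwd}(q,z)\to\mathrm{Fwd}(q',z)$ whenever both stages exist.

For an arc $X\to Y$ of kind (a) or (b), the sink of $X$ belongs to $Y$. For the other kinds, one move of the form (1) takes the sink of $X$ into $Y$. For (c), it replaces $x_{p'}$ by $x_p\pi$, which (2) allows. For (d), it replaces $x_q$ by $x_{q'}$.

This graph is strongly connected. By (a), the forward stages of one component of $A$ reach each other. If one component reaches another, then (a) links their stages in one direction, and (c) followed by (b) links them in the other. This also puts every backward stage on a cycle with forward stages. Components containing compatible states are linked both ways by (d). Since $C$ is a class, these links join all its components.

We can thus number the stages $X_1,X_2,\dots$, with $X_1=\mathrm{Fwd}(p_0,z_{p_0})$, and choose for each later stage an arc to an earlier one. Given $u\in P_n$, let $j$ be least such that $u\in X_j$.

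- If $u$ is not the sink of $X_j$, its parent is given by the move of $X_j$.
- If $u$ is the sink and $j>1$, the chosen arc has kind (c) or (d), by the minimality of $j$. The parent is given by the move of that arc.
- If $u$ is the sink of $X_1$, then $u=g_n$ is the root.

As we follow parents, $j$ never increases. While $j$ stays constant, we advance towards the sink of $X_j$. At that sink, $j$ decreases unless we are at the root. So every word reaches the root, and we have a spanning tree.

Finally, let $Z$ be the set of factors of length at most $k$ of the following words: $x_pa$ for $p\in Q$ and $a\in\Sigma$; the words $\pi_rz^\omega$ of the forward stages; and the words $x_pz_p^j\pi z_{p'}^\omega$ of the backward stages. Exponents $j\le k$ already give all these factors, so $Z$ can be computed in PTIME. Let $M$ consist of the moves whose four components lie in $Z$. It contains every move used above, and it is closed under inverses. ∎

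**Ordering a block.** The *even-odd list* of a finite rooted tree comes from a depth-first traversal that lists nodes of odd depth on entry and nodes of even depth on exit [10, 11].

The nodes of a subtree with root $v$ are listed consecutively. One end of their list is $v$, and the other end is $v$ or a child of $v$. It follows that consecutive nodes are at distance at most 3. Indeed, the gap is at most 2 between a node and the list of one of its children, and at most 3 between the lists of two siblings.

For a live word $u$, let $\mathcal T(u)$ be the tree of the words $c$ of length $0,k,2k,\dots,H$ such that $S(uc)\ne\emptyset$. The parent of $c$ is obtained by removing its last $k$ letters. The *cell* of $c$ is $\{ucr\in L:|r|<k\}$. It is nonempty, as it contains $ucf_q$ for every $q\in S(uc)$. The cells of the non-root nodes partition $B(u)$. Since $u$ is live, the tree has a node of length $H$, so
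$$|B(u)|\ge H/k.\tag{3}$$

We order $B(u)$ cell by cell, with any order inside a cell. We use two orders on the non-root nodes.

- The *plain order* is the even-odd list. It starts at depth 1 and ends at depth at most 2.
- The order *guided* by a node $y$ of length $H$ differs only on the path to $y$. Each node of this path is listed on entry, and is visited after all its siblings. This order starts at depth 1 and ends at $y$.

The argument above shows that consecutive nodes are at distance at most 3 in the guided order too. So, in both orders, consecutive words of the block are joined by at most $3k+2(k-1)$ operations on the right.

*Proof of Theorem 4.1.* Define $y_m$ by $g_{m+H}=g_my_m$. For $n=H,2H,\dots$, go through the even-odd list of the spanning tree of $P_n$, which ends at $g_n$. List each block $B(u)$ in plain order, except for the last block $B(g_n)$, which is guided by $y_n$. For $L_1$, begin with $L^{<k}$ in any order, followed by $B(\epsilon)$ guided by $y_0$.

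It remains to bound the scripts between blocks. Suppose that $u'$ follows $u$ in the list of $P_n$. From the last word of $B(u)$, fewer than $3k$ pops lead to $u$. At most three moves, hence $6k$ operations, lead to $u'$. Fewer than $2k$ pushes then lead to the first word of $B(u')$. The total is at most $11k$.

From the last word of a guided block $B(g_m)$, fewer than $k$ pops lead to $g_{m+H}$. At most one move leads to the first node of the next list, and fewer than $2k$ pushes lead to its first word. The scripts that start from a word of $L^{<k}$ have length at most $3k$. ∎

In this ordering, all words after $w$ have length greater than $|w|-H$.

## 5 Bounded-delay enumeration

**Theorem 5.1.** *For a suitable polynomial $H$, the ordering of Theorem 4.1 can be produced with polynomial preprocessing, distance bound $11k$, delay $O(k)$, and memory $\mathrm{poly}(|A|)\cdot(|w|+1)$, where $w$ is the current word.*

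We first show how to move in the spanning tree of $P_n$, then how to list a block, and finally how to balance the two costs.

**Summaries.** The parent of $u$ depends on all of $u$, which we have no time to read. We show that it can be recovered from a small amount of information that composes under concatenation.

Let $A^\#$ be an NFA over $\Sigma\cup\{\#\}$. For $u\in\Sigma^*$, let $\Phi_u$ be the set of pairs of states of $A^\#$ joined by a path labeled $u$. For $0\le i\le|u|$, let $\Phi_u^i$ be the set of pairs joined by a path labeled $u'\#u''$, for some factorization $u=u'u''$ with $|u'|\le i$. The *summary* of $u$ consists of $\Phi_u$ and of the chain $\Phi_u^0\subseteq\dots\subseteq\Phi_u^{|u|}$ with repetitions removed. Its size is polynomial in $|A^\#|$. Writing composition of relations as a product, we have
$$\Phi_{uv}=\Phi_u\Phi_v,\qquad \Phi_{uv}^{i}=\Phi_u^i\Phi_v\quad(i\le|u|),\qquad \Phi_{uv}^{|u|+i}=\Phi_u^{|u|}\Phi_v\cup\Phi_u\Phi_v^i\quad(i\le|v|).$$
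So the summary of $uv$ can be computed from those of $u$ and $v$ in time polynomial in $|A^\#|$, and the summaries form a monoid.

**Lemma 5.2.** *One can build in PTIME an NFA $A^\#$, independent of $n$ and $H$, with the following property. Given the summary and the last $k$ letters of $u\in\Sigma^n$, one can in polynomial time compute $S(u)$, decide whether $u\in P_n$ and whether $u=g_n$, and compute the parent move of $u$ if it has one.*

*Proof.* Let $A^\#$ be the disjoint union of the following automata.

First, include $A$. This gives $S(u)$, hence membership in each forward stage and in $P_n$.

Second, for each sink $[x_qz^\omega]_n$, include a lasso-shaped automaton for the prefixes of $x_qz^\omega$. It recognizes the sink, and the state it reaches tells how the infinite word continues. This determines the moves of kinds (c) and (d).

Third, for each backward stage, include an automaton for the prefixes of the words in $x_pz_p^*\pi z_{p'}^\omega$. It decides membership in the stage. The move of the stage is determined by the last $k$ letters of $u$.

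Fourth, for each forward stage, include one component for each *type* of certificate. The type specifies $p$, $r$, and either the first transition of $\rho$ or that $\rho$ is empty. The component reads $x_p$, guesses a path $\rho$ of that type while reading its label $v$, and then follows a lasso for $\pi_rz^\omega$, where it may accept. Meanwhile, a counter checks that $\#$ occurs exactly once, $|x_p|$ letters before the end of $x_pv$. So the component accepts $u$ with $\#$ inserted after $i$ letters if and only if $u$ has a certificate of that type with $|v|=i$.

To find the move of a forward stage, take the first relation in the chain that contains a pair (initial state, final state) of one of its components. The pairs of this form in that relation come exactly from the certificates with least $|v|$. Among them, keep those with least $|\pi_r|$, and take the first in a fixed order. This is the tie-breaking rule, and it depends only on $u$. The type gives the transition $(p,a,p')$. The final state gives the position in the lasso, hence the letters to push on the right. ∎

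**Moving between blocks.** We maintain summaries with the following standard structure (compare [8, 9]). A proof for pointer machines is in the appendix.

**Lemma 5.3.** *Consider a deque that always holds at least 30 elements of a monoid. After linear initialization, it can support pushes, pops, and queries for the product of its contents, each with $O(1)$ steps and $O(1)$ multiplications in the worst case. It stores $O(1)$ monoid elements per item.*

Let $G$ be a polynomial bound on the time to multiply, copy or discard summaries. From now on, $H$ is a multiple of $kG$ and is at least $32kG$.

**Proposition 5.4.** *There is a polynomial bound $T$, independent of $H$ and $n$, and a structure that holds a word $u\in P_n$ in memory $\mathrm{poly}(|A|)\cdot n$ and supports the following operations.*

1. *In time $T$: advance to the next node of the even-odd list of $P_n$ (initially, from the root to the first node), report the moves used, and compute $S(u)$ for the new node $u$.*
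2. *In time $O(H)$: replace $g_n$ by $g_{n+H}$.*

*Proof.* Cut $u$ into nonempty pieces of length at most $G$, and store them with their summaries in the deque of Lemma 5.3. During a move the word keeps length at least $n-k$, so there are always enough pieces. To push a letter, push a new piece. To pop a letter, pop a piece and push back what remains of it, if anything, with its summary recomputed. Both take time $O(G^2)$. So we can apply a move, or invoke Lemma 5.2, in polynomial time independent of $H$.

We traverse the tree by reverse search [6], which needs no stack. To find the children of $u$, try each applicable $\mu\in M$ in order. The word $\mu(u)$ is accepted as a child if it is a non-root word of $P_n$ whose parent move is $\mu^{-1}$. Otherwise we undo $\mu$. Each child is found for exactly one $\mu$. To return from a child, apply its parent move $\mu^{-1}$ and resume the scan after $\mu$. One bit records the parity of the depth.

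Every leaf is listed when visited, so between two listed nodes the traversal follows the tree path joining them. This path has at most three edges. Operation 1 therefore makes $O(|M|)$ trials, which defines $T$.

For operation 2, the words $y_H,y_{2H},\dots$ repeat with period at most $k$. During preprocessing, we cut each of them into pieces of length $G$ and compute their summaries. Appending $y_n$ then takes $H/G$ pushes of cost $O(G)$ each. ∎

**Listing a block.** A direct subset construction costs up to $|A|$ per letter. The next lemma runs it only where many words share the cost, and uses precomputed lists elsewhere. The *trie* of a finite language is the tree of its prefixes.

**Lemma 5.5.** *Let $D$ be a trimmed acyclic NFA in which each word leads from the initial states to at most $k$ states. Suppose that each letter has one of three priorities. After preprocessing polynomial in $|D|$, the following is possible.*

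*Given a nonempty set $S$ of initial states, we can traverse depth-first the trie of the words accepted from $S$, visiting children by priority and reporting each accepted word on entry. The memory is polynomial in $|D|$. Any part of the traversal that crosses $E$ edges and reports $N$ words takes time $O(E+kN)+\mathrm{poly}(|D|)$. For the complete traversal, the last term is absent.*

*Proof.* Let $h$ be the number of states of $D$, and let $K=h|D|$. Call a state *light* if at most $K$ words are accepted from it, and *heavy* otherwise. Successors of light states are light. So, in reverse topological order, we can find the light states and their languages in polynomial time. We build the trie $U$ of the union of these languages. Each light state gets a list of pointers to the nodes of its words in $U$.

For a node $v$ of the trie to be traversed, let $S_v$ be the set of states reached from $S$ by $v$. Call $v$ heavy if $S_v$ contains a heavy state, and light otherwise.

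At a heavy node, we scan the transitions leaving $S_v$ and distribute their targets into buckets attached to the letters. We remove duplicates by marking states. This gives all nonempty sets $S_{va}$, grouped by priority, in time $O(|D|)$. We keep them on a stack and visit the children in turn.

At a light node $v$, we handle its whole subtree at once. Suppose that it has $N_v$ words and $E_v$ edges. Scan the lists of the states of $S_v$, and flag the nodes of $U$ to which they point. There are at most $k$ lists, each of length at most $N_v$. From each flagged node, climb in $U$ until reaching the root or an already marked node. Mark the nodes on the way, and link each into a list of its parent according to its priority. The marked nodes form a copy of the subtree of $v$. We traverse this copy, erasing marks, flags and links as we leave. The cost is $O(E_v+kN_v)$, which is also polynomial in $|D|$.

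Now consider a part of the traversal. The light subtrees that it covers completely cost $O(E+kN)$. Next, consider the heavy nodes that it both enters and leaves. Those of a given depth have disjoint subtrees, each with more than $K$ reported words. There are at most $h$ depths, so there are at most $hN/K=N/|D|$ such nodes. They cost $O(N)$ in total.

The remaining work concerns at most two light subtrees and at most $2h$ heavy nodes, those in progress when the part starts or ends. This work is polynomial in $|D|$, and there is none for a complete traversal. ∎

To apply the lemma, we encode the plain and guided orders as depth-first orders. Add three markers. The markers $\natural$ and $\flat$ have priority before the letters of $\Sigma$, and $\sharp$ has priority after them.

Write a word $v$ with $k\le|v|<H+k$ as $c_1\cdots c_jr$, where each $c_l$ has length $k$ and $|r|<k$. For the plain order, let $i=0$. For the order guided by $y$, let $i\le j$ be largest such that $c_1\cdots c_i$ is a prefix of $y$. The *code* of $v$ is
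$$\sharp c_1\cdots\sharp c_i\;c_{i+1}\cdots c_j\;m\;r,\qquad m=\begin{cases}\natural&\text{if } i=j,\\ \flat&\text{if } i<j\text{ and $j$ is odd},\\ \sharp&\text{if } i<j\text{ and $j$ is even}.\end{cases}$$

Consider a depth-first traversal of the codes of $\{v:uv\in B(u)\}$. At a node of $\mathcal T(u)$ off the guiding path, the cell comes before the children at odd depth, and after them at even depth. At a node on the guiding path, the cell comes first and the next node of the path comes last. This is the required order.

The codes of all words $v$ with $k\le|v|<H+k$ are recognized by an acyclic DFA of size polynomial in $H$ and $|\Sigma|$. It records the number of letters read, whether they agree with $y$, and which marker, if any, was read at the last multiple of $k$. Let $D$ be the trimmed product of this DFA with $A$, where markers leave the state of $A$ unchanged and every state of $A$ counts as initial. The first factor is deterministic, so each word leads to at most $k$ states of $D$. We need at most $k+2$ such automata: one for the plain order, and one for each value of the guide.

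We list $B(u)$ by applying Lemma 5.5 to the initial states given by $S(u)$. We turn edges of the trie into pushes and pops on the right, ignoring markers. Every leaf is a code, so between two codes the traversal follows the trie path joining them. This path has $O(k)$ edges and gives a script within the bound of Section 4. At the end of a guided block, we emit only the pops up to the last $\natural$, and finish the ascent silently.

The first descent and the last ascent cross $O(H)$ edges. So, by (3), the whole block takes time $O(k|B(u)|)$. The set $L^{<k}$, and in particular a finite language $L$, is listed in the same way using the product of $A$ with a length counter.

**Balancing the costs.** We turn amortized bounds into a delay bound with an output queue [13] of bounded size. The proof is in the appendix.

**Lemma 5.6.** *Let $c,R\ge1$ be integers. Suppose that a process generates scripts of length $O(k)$. Suppose also that, from any point of its execution and for every $N$, it completes $N$ more scripts or halts within $ckN+R$ steps. Then its scripts can be emitted with preprocessing $O(ckR)$ and delay $O(ck)$, queuing at most $R+1$ of them.*

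*Proof of Theorem 5.1.* Neither $G$ nor $T$ depends on $H$. Take them large enough for all classes, and let $H$ be the least multiple of $kG$ that is at least $\max(k^2,32kG,T)$. The preprocessing builds the tables and automata above and initializes the structure of Proposition 5.4 with $g_H$. For $L_i$ with $i>1$, it also emits the pushes that write $g_H$, which begin the first script.

We generate the scripts using Proposition 5.4 between blocks and Lemma 5.5 within blocks. The work between two blocks is $O(T+H)=O(H)$. By (3), a block of $N'$ words thus costs $O(kN')$, including the work needed to reach it.

Any $N$ consecutive scripts cover some complete blocks and at most two partial ones. Each partial block costs $O(k)$ per word, plus a polynomial term. So Lemma 5.6 applies with an absolute constant $c$ and a polynomial $R$, and the delay is $O(k)$.

Only the structure of Proposition 5.4 grows beyond polynomial size. The generator is only polynomially many scripts ahead of the output, so $n\le|w|+\mathrm{poly}(|A|)$. This gives the memory bound. ∎

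Together with Section 3, this proves Result 1.

## 6 Extensions

**Linear preprocessing.** We can run the preprocessing in the background while we output words that are easy to find. We then skip these words in the main enumeration.

*Proof of Result 2.* Suppose first that $L$ is infinite. By Proposition 3.2 there is one class, so $L=L_1$. In time $O(|A|)$, compute the strongly connected components, shortest-path trees for the words $x_q$ and $f_q$, a representative $p_0$, and its cycle. The main algorithm will use these same choices.

Let $q_j$ be the state reached after $jk$ letters on the lasso path labeled $g$. For $j\ge1$, put $w_j=g_{jk}f_{q_j}$. This word lies in the $j$-th cell marked $\natural$ in the main enumeration. So the main enumeration outputs $w_1,w_2,\dots$ in this order, possibly with other words in between.

We begin by outputting $w_1,w_4,w_7,\dots$. With each word we perform one step of the preprocessing of Theorem 5.1, on a separate copy of $A$ and withholding its output. Suppose that this preprocessing finishes at $w_{3J+1}$. We then output $w_{3J+2},w_{3J-1},\dots,w_2$. Each of these scripts has length at most $5k$. It is computed in time $O(k)$ by walking along the lasso, with a stack for the way back.

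Next we erase $w_2$, which takes fewer than $3k$ pops, and start the main enumeration, whose first script has length less than $k$. We skip the words already output, namely the $w_j$ with $j\le3J+2$ and $3\nmid j$, by merging the script of each with the following script.

To recognize these words, the generator tags the script of every $w_j$. It does so by comparing the letters after the $j$-th marker $\natural$ with $f_{q_j}$, at cost $O(k)$ per word. On output, the tags are counted against a unary copy of $J$.

Three consecutive words are never all skipped. They would have to be $w_j,w_{j+1},w_{j+2}$ for some $j$, and one of these indices is divisible by 3. So the distance bound is $33k$ and the delay remains $O(k)$.

Now suppose that $L$ is finite and the alphabet is fixed. We work in rounds $N=1,2,4,\dots$. A round processes the states in reverse topological order. For each state $q$, it keeps as many distinct words as possible, up to $N$, from the following candidates: $\epsilon$ if $q$ is final, and $av$ for each transition $(q,a,q')$ and each word $v$ kept for $q'$. By induction, $q$ keeps either $N$ words or all the words accepted from it.

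Words are stored as nodes of one shared trie of reversed words, so a candidate is formed and checked for duplication in constant time. Hence round $N$ costs $O(N|A|)$ and finds at least $\min(N,|L|)$ words of $L$. We stop after a round that finds fewer than $N$.

We queue each word of $L$ when it is first found. The $j$-th word is queued by time $O(j|A|)$, so we can output one word every $O(|A|)$ steps. Each script erases the previous word and writes the new one, using fewer than $2k$ operations. ∎

**Ordering by length.** Our ordering follows word length only up to an additive slack. Some slack is unavoidable with a linear distance bound. The language $(a^m)^*(b^{m+1})^*$ has a DFA with $O(m)$ states and one class. In two distinct words of equal length, the numbers of occurrences of $a$ differ by at least $m(m+1)$. So any ordering by nondecreasing length needs a distance quadratic in the number of states.

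## 7 Conclusion and future work

For a $k$-state automaton, deterministic or not, the worst-case distance and delay of push-pop enumeration are both $\Theta(k)$. They are achieved together, with the optimal number of parts and with memory linear in the current word.

We have not determined the exact worst-case distance, which lies between $2k-1$ and $11k$. We also do not know whether a finite language given by an NFA can be enumerated with linear preprocessing and delay $O(k)$ at the same time. Finally, it remains to be seen which regular languages admit constant auxiliary space in the sense of [4].

## References

1. M. Ackerman and J. Shallit. Efficient enumeration of words in regular languages. *Theoretical Computer Science* 410, 2009.
2. D. Adamson, P. Gawrychowski and F. Manea. Enumerating $m$-length walks in directed graphs with constant delay. arXiv:2401.02163, 2024.
3. A. Amarilli and M. Monet. Enumerating regular languages with bounded delay. *STACS*, 2023. arXiv:2209.14878.
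4. A. Amarilli, C. David, N. Francis, V. Marsault, M. Monet and Y. Strozecki. Gray codes with constant delay and constant auxiliary space. *ICALP*, 2026. arXiv:2602.11791.
5. A. Amarilli, C. David, N. Francis, V. Marsault, M. Monet and Y. Strozecki. Preprint on graphs with bounded push-pop walk orderings. arXiv:2610.19724, 2026.
6. D. Avis and K. Fukuda. Reverse search for enumeration. *Discrete Applied Mathematics* 65, 1996.
7. N. Francis and V. Marsault. Enumerating regular languages in radix order: revisiting the Ackerman–Shallit algorithm. arXiv:2310.13309, 2023.
8. H. Gajewska and R. E. Tarjan. Deques with heap order. *Information Processing Letters* 22, 1986.
9. M. Ganardi, L. Jachiet, M. Lohrey and T. Schwentick. Low-latency sliding window algorithms for formal languages. arXiv:2209.14835, 2022.
10. J. J. Karaganis. On the cube of a graph. *Canadian Mathematical Bulletin* 11, 1968.
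11. M. Sekanina. On an ordering of the set of vertices of a connected graph. *Publ. Fac. Sci. Univ. Brno* 412, 1960.
12. R. E. Tarjan. A class of algorithms which require nonlinear time to maintain disjoint sets. *Journal of Computer and System Sciences* 18, 1979.
13. T. Uno. Two general methods to reduce delay and change of enumeration algorithms. Technical report, National Institute of Informatics, 2003.

## Appendix: Proofs for Section 5

*Proof of Lemma 5.3.* Keep the items in a doubly linked list. Maintain a pointer to its middle, using one parity bit.

A *split* is a position between two items. An item is *annotated* for a split if it stores the product, in list order, of the items between the split and itself, itself included. A split is *complete* if all items are annotated for it. Given a complete split with items on both sides, a query takes one multiplication. A push takes one multiplication to keep the split complete, and a pop takes none.

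We work in rounds. A round starts with $m\ge30$ items and a complete split that has at least $m/4$ items on each side. The initialization provides this for the first round. We open a second split at the middle, using a second annotation field. After each update, we annotate up to ten more items on each side of the new split, working outwards. The round ends when the new split is complete.

On each side, the number of unannotated items starts at no more than $(m+1)/2$. It falls by at least 9 per update until it reaches zero, and it is zero again after every later update. So the round lasts at most $\lceil(m+1)/18\rceil\le m/10$ updates, and the old split remains usable throughout.

At the end there are at most $1.1m$ items. Each side of the new split has at least $(m-1)/2-m/10\ge1.1m/4$ of them. The next round can therefore start, with the two annotation fields exchanged. ∎

*Proof of Lemma 5.6.* Run the process until it halts or a queue of capacity $R+1$ is full. Then repeat the following round. Run the process for $ck$ steps, stopping early if the queue is full or the process has halted, and then emit one script from the queue.

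Suppose that some emission finds the queue empty although the process has not halted. Consider the last moment at which the queue was full, and let $N\ge R+1$ be the number of successful emissions since then. In that time the process has run for $ckN$ steps and completed only $N-R-1$ scripts. By hypothesis, it completes $N-R$ scripts within $ck(N-R)+R\le ckN$ steps, a contradiction. ∎
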